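# Berry phase in entangled systems: optimal Bell tests from billiards in an ellipse

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Berry phase $\gamma$ acquired by one member of a spin singlet lowers the CHSH value attainable in fixed measurement planes to $2\sqrt{1+\cos^2 2\gamma}$. We ask what can be attained with any number of settings and any two-outcome Bell inequality. We split the quantum correlations into a local part and a uniformly bounded remainder, with weights given by a caustic of the billiard in an ellipse. This bounds all such inequalities at once, and the chained inequality attains the bound for every number of settings. We obtain the maximal chained value of an arbitrary two-qubit state in closed form, which extends the Horodecki formula. We also determine the local content of the noisy Berry-phase correlations exactly on infinitely many intervals of the visibility, and within an explicit error elsewhere. Settings for a neutron interferometer are given.

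## 1. Introduction

Entangled systems can show correlations that no local realistic theory reproduces [1]. The standard test is the inequality of Clauser, Horne, Shimony and Holt (CHSH) [2], which uses two settings per side. Its maximum on a two-qubit state is $2\sqrt{s^2+t^2}$, where $s\ge t$ are the two largest singular values of the correlation matrix [3].

A geometric phase [4] gives a controlled way of changing these correlations. Bertlmann, Durstberger, Hasegawa and Hiesmayr [5] considered a singlet in which one spin acquires a Berry phase $\gamma$, while the dynamical phase is removed by a spin echo. They showed that the value $2\sqrt2$ is restored by rotating the measurement planes. If the planes stay fixed, their optimal angles give $2\sqrt{1+\cos^22\gamma}$. Both schemes were later realized with neutrons [6].

Less is known about tests with more settings. The chained inequalities [7] extend CHSH to $n$ settings per side, and their maximum over all states is $2n\cos(\pi/2n)$ [8]. For partially entangled pure states the optimization has been done numerically [9]. For general two-qubit states there is an upper bound in terms of the largest singular value alone [10], which does not see the Berry phase.

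Different inequalities can be compared through the local content of Elitzur, Popescu and Rohrlich [11], the largest fraction of the runs that admits a local description. Every Bell violation bounds it from above [12]. Portmann, Branciard and Gisin [13] found its value for pure two-qubit states, with an analytic proof for coplanar settings. For mixed states there are lower bounds in terms of the concurrence [14].

In this article we extend the fixed-plane result of Ref. [5] in three ways.

* We bound every two-outcome Bell inequality as a function of $\gamma$. The bound singles out the chained inequalities as optimal. In particular, the curve of Ref. [5] cannot be surpassed by any inequality whose no-signalling bound is at most twice its local bound.
* We find the exact maximum of every chained inequality, first in fixed planes and then for any two-qubit state and arbitrary directions.
* In the presence of white noise we find, for every $\gamma$ at which the planes show nonlocality and every $n$, an interval of visibilities on which the $n$-setting chain gives the exact local content.

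The geometry behind these results is that of the billiard in an ellipse. Graves's string theorem, Poncelet's porism and the invariant measure are classical [15], and the perimeters of periodic orbits are known [16]. We derive the few facts we need directly. What is new, to our knowledge, is their connection with Bell tests and the local model that it provides.

## 2. The Berry phase and the entangled state

After the spin echo of Ref. [5] the two spins are in the state

$$|\Psi_\gamma\rangle=\tfrac1{\sqrt2}\big(|\Uparrow\Downarrow\rangle-e^{-2i\gamma}|\Downarrow\Uparrow\rangle\big).$$

We allow for white noise and take $v|\Psi_\gamma\rangle\langle\Psi_\gamma|+(1-v)\mathbb 1/4$, with visibility $v$. Both azimuthal angles are set to zero, and the polar angles $\alpha,\beta$ run over the full circle.

The outcomes $A,B=\pm1$ are individually unbiased, and their correlation is $-v(\cos\alpha\cos\beta+\cos2\gamma\sin\alpha\sin\beta)$. We relabel the outcomes on the right and, if $\cos2\gamma<0$, reverse $\beta$. The probabilities are then $(1+ABE)/4$, with

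$$E(\alpha,\beta)=s\cos\alpha\cos\beta+t\sin\alpha\sin\beta,\qquad s=v,\quad t=v|\cos2\gamma|. \tag{1}$$

Any two-qubit state with unbiased outcomes in the two planes gives this form, by a singular value decomposition. For $t=0$ the correlation factorizes and is local. We therefore assume $s\ge t>0$.

We call $L(\alpha,\beta)$ a *local correlation* if it is an average of products $A_\lambda(\alpha)B_\lambda(\beta)$ with $|A_\lambda|,|B_\lambda|\le1$. The distribution $(1+ABL)/4$ is then local, because a shared random sign removes the marginals. For any function with $|N|\le1$, the distribution $(1+ABN)/4$ is no-signalling.

Up to a constant, a two-outcome Bell expression is a finite sum

$$I=\sum_{x,y}M_{xy}\langle A_xB_y\rangle+\sum_x a_x\langle A_x\rangle+\sum_y b_y\langle B_y\rangle .$$

We write $I_L$ and $I_{NS}$ for its maxima over local and over no-signalling distributions.

The chained expression uses angles $\theta_0,\dots,\theta_{2n-1}$, the even ones on the left and the odd ones on the right. With $\theta_{2n}=\theta_0+\pi$, which supplies its one minus sign, its value is

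$$S=\sum_{i=0}^{2n-1}E(\theta_i,\theta_{i+1}). \tag{2}$$

It has $I_L=2n-2$ and $I_{NS}=2n$, and $n=2$ is CHSH. We denote by $S_n(s,t)$ the maximum of (2) over the angles.

The local content $p_L$ is the largest weight of a local distribution in a decomposition of $(1+ABE)/4$ into a local and a no-signalling part, valid for all $\alpha,\beta$. Evaluating the chain on such a decomposition gives [12]

$$p_L\le n-\tfrac12S_n . \tag{3}$$

Conversely,

$$E=wL+N\ \text{ with $L$ local and } |N|\le1-w\quad\Longrightarrow\quad p_L\ge w. \tag{4}$$

## 3. A local model adapted to the Berry phase

Let $\partial_1,\partial_2$ denote derivatives with respect to the two arguments, and put

$$J=\partial_1\partial_2E=s\sin\alpha\sin\beta+t\cos\alpha\cos\beta,\qquad R(\theta)=\sqrt{s^2\sin^2\theta+t^2\cos^2\theta}.$$

Direct calculation gives the two identities

$$(\partial_1E)^2+J^2=R(\alpha)^2, \tag{5}$$

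$$\sin(\beta-\alpha)\,\partial_1E+\cos(\beta-\alpha)\,J=s\sin^2\alpha+t\cos^2\alpha. \tag{6}$$

We fix a parameter $0<m<t$ and define

$$j(\theta)=\sqrt{R(\theta)^2-m^2},\qquad W=\frac12\int_0^\pi j(\theta)\,d\theta .$$

As a function of $\beta$, $J$ is a sinusoid of amplitude $R(\alpha)>m$. It is at least $t$ at $\beta=\alpha$ and at most $-t$ at $\beta=\alpha\pm\pi$. Hence $J=m$ has exactly one solution $\beta=f(\alpha)$ in $(\alpha,\alpha+\pi)$ and exactly one solution $\beta=g(\alpha)$ in $(\alpha-\pi,\alpha)$.

Both solutions are simple, so they depend smoothly on $\alpha$ and $m$. The symmetry of $J$ gives $g=f^{-1}$, and clearly $f(\alpha+\pi)=f(\alpha)+\pi$.

Now fix $\beta$ and vary $\alpha$. On $[g(\beta),f(\beta)]$ we have $J\ge m$, so (5) gives $|\partial_1E|\le j(\alpha)$. On the adjacent interval

$$F_\beta=\big(f(\beta)-\pi,\ g(\beta)\big)\subset(\beta-\pi,\beta)$$

we have $|J|<m$, so $|\partial_1E|>j(\alpha)$. At the zero of $J$ in $F_\beta$, Eq. (6) shows that $\partial_1E>0$. Thus $\partial_1E>j$ throughout $F_\beta$, with equality at its two ends.

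Using the symmetry of $E$ and $E(\alpha+\pi,\beta)=-E(\alpha,\beta)$, these two equalities read

$$\partial_1E(\alpha,f(\alpha))=j(\alpha),\qquad \partial_2E(\alpha,f(\alpha))=-j(f(\alpha)). \tag{7}$$

It follows by differentiation that

$$c=E(\alpha,f(\alpha))+\int_\alpha^{f(\alpha)}j(\theta)\,d\theta \tag{8}$$

does not depend on $\alpha$.

The model is as follows. The hidden variable is an angle $\theta\in[0,2\pi)$ with probability density $j(\theta)/4W$. The left outcome is $\operatorname{sgn}\sin(\alpha-\theta)$. The right outcome has mean

$$B_\theta(\beta)=\max\Big\{-1,\ \min\Big\{1,\ \frac{\partial_1E(\theta,\beta)}{j(\theta)}\Big\}\Big\}.$$

Since $B_{\theta+\pi}=-B_\theta$, the correlation $L$ of this model satisfies

$$WL(\alpha,\beta)=\frac12\int_{\alpha-\pi}^{\alpha}j(\theta)B_\theta(\beta)\,d\theta .$$

On the other hand $E(\alpha,\beta)=\frac12\int_{\alpha-\pi}^{\alpha}\partial_1E(\theta,\beta)\,d\theta$. The remainder $N=E-WL$ is therefore

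$$N(\alpha,\beta)=\frac12\int_{\alpha-\pi}^{\alpha}r(\theta)\,d\theta,\qquad r(\theta)=\partial_1E(\theta,\beta)-j(\theta)B_\theta(\beta). \tag{9}$$

Modulo $2\pi$, the function $r$ is positive on $F_\beta$, takes the opposite values on $F_\beta+\pi$, and vanishes elsewhere. Consequently

$$
\begin{aligned}
|N|&\le\frac12\int_{F_\beta}(\partial_1E-j)\,d\theta\\
&=\frac12\Big[E(g(\beta),\beta)+E(\beta,f(\beta))+\int_{g(\beta)}^{f(\beta)}j\,d\theta-2W\Big]=c-W,
\end{aligned}
$$

where the last step uses (8) twice. The value $N=c-W$ is reached exactly when the window of integration in (9) contains $F_\beta$. We have proved the following.

**Result 1.** *For every $0<m<t$ there is a local correlation $L$ such that*

$$E=WL+N,\qquad |N|\le h:=c-W . \tag{10}$$

*Here $N=h$ exactly for $g(\beta)\le\alpha\le f(\beta)$ modulo $2\pi$. Hence every two-outcome Bell expression, with any number of settings in the two planes, obeys*

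$$I\le W(m)\,I_L+h(m)\,I_{NS}. \tag{11}$$

To evaluate $c$ we choose the step from $\alpha=\pi/2-\varphi$ to $f(\alpha)=\pi/2+\varphi$. The condition $J=m$ fixes $\varphi$, and on this step $E=m+t-s$. With Legendre's elliptic integrals $\mathsf F$ and $\mathsf E$ we find

$$\sin^2\varphi=\frac{s-m}{s+t},\qquad k^2=\frac{s^2-t^2}{s^2-m^2},$$

$$W=\sqrt{s^2-m^2}\;\mathsf E(\tfrac\pi2,k),\qquad c=m+t-s+2\sqrt{s^2-m^2}\;\mathsf E(\varphi,k). \tag{12}$$

Geometrically, $j$ is the support function of the ellipse with semi-axes $\sqrt{s^2-m^2}$ and $\sqrt{t^2-m^2}$, and $W$ is a quarter of its perimeter. This ellipse is a caustic of the billiard in the ellipse with semi-axes $s$ and $t$. The constancy of $c$ is Graves's theorem.

Three limiting cases correspond to earlier work.

* At $m=0$ we have $r=0$, so $E=W(0)L$. This is a local-hidden-state model of the type used in Ref. [17].
* As $m\to t$, Eq. (12) gives $c\to s$ and $W\to\sqrt{s^2-t^2}$. For $s=1$ this limit reproduces the coplanar decomposition of Ref. [13], up to the marginals.
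* For $s=t$, Eq. (11) is the tangent-line bound familiar from hyperplane rounding and XOR games [18].

## 4. The Berry phase and the chained Bell inequalities

We now show that (11) is attained. Differentiate (8) with respect to $m$ at fixed $\alpha$. By (7) the motion of $f(\alpha)$ does not contribute, so

$$c'(m)=-m\int_\alpha^{f(\alpha)}\frac{d\theta}{j},\qquad W'(m)=-\frac m2\int_0^\pi\frac{d\theta}{j}. \tag{13}$$

The first integral is thus independent of $\alpha$. In the new angle

$$\xi(\alpha)=\pi\int_0^\alpha\frac{d\theta}{j}\Big/\int_0^\pi\frac{d\theta}{j}$$

the map $f$ becomes a rigid rotation:

$$\xi(f(\alpha))=\xi(\alpha)+\pi\nu,\qquad \nu=\frac{c'}{2W'}=\frac{\mathsf F(\varphi,k)}{\mathsf F(\frac\pi2,k)}. \tag{14}$$

The number $\nu$ decreases strictly with $m$. Indeed, $\varphi$ decreases strictly, while $k$ does not decrease, and a larger $k$ shifts the normalized integrand of $\mathsf F$ towards $\pi/2$.

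As $m\to0$ the interval $F_\beta$, whose $\xi$-length is $\pi(1-2\nu)$, shrinks to a point. Hence $\nu\to1/2$. As $m\to t$ we have $\nu\to0$: for $s>t$ the denominator in (14) diverges, and for $s=t$ the angle $\varphi$ tends to zero.

For each $n\ge2$ there is therefore a unique $m_n$ with

$$2n\,\mathsf F(\varphi,k)=\mathsf F(\tfrac\pi2,k). \tag{15}$$

Take $m=m_n$, choose any $\theta_0$, and put $\theta_{i+1}=f(\theta_i)$. By (14), $\theta_{2n}=\theta_0+\pi$. Summing (8) over the $2n$ steps gives

$$S=2nc-2W=(2n-2)W+2nh .$$

This is the right-hand side of (11) for the chain, so no other angles do better. Moreover, if any Bell expression has $I_{NS}/I_L\le n/(n-1)$, then (11) gives $I/I_L\le W+hn/(n-1)=S_n/(2n-2)$.

**Result 2.** *For every $n\ge2$,*

$$S_n(s,t)=2n\,c(m_n)-2W(m_n), \tag{16}$$

*with $c,W$ from (12) and $m_n$ from (15). One of the optimal angles can be chosen freely. Among all two-outcome Bell expressions with $I_{NS}/I_L\le n/(n-1)$, whatever their number of settings, the chain has the largest ratio $I/I_L$ in the fixed planes.*

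The free choice of $\theta_0$ is Poncelet's porism. It explains the degenerate optima seen numerically in Ref. [9].

For small $n$ the elliptic integrals cancel. Start at $\theta_0=0$. The symmetry of $j$ about $\pi/2$ then gives $\theta_n=\pi/2$ and $\theta_{2n-i}=\pi-\theta_i$.

For $n=2$ the conditions $J=m$ read $t\cos\theta_1=m=s\sin\theta_1$. Hence $\tan\theta_1=t/s$ and $S_2=2\sqrt{s^2+t^2}$. These are the angle and the curve of Ref. [5]. Result 2 adds that

$$\frac{I}{I_L}\le v\sqrt{1+\cos^22\gamma}\qquad\text{whenever } I_{NS}\le2I_L .$$

This covers, for example, every XOR game with classical winning probability at least $3/4$.

For $n=3$ put $x=\sin\theta_1$ and $y=\cos\theta_2$. The conditions $J=m$ become $m^2=t^2(1-x^2)=s^2(1-y^2)$ and $x+y=1$. Their solution is

$$\sin\theta_1=\frac{t^2}{s^2+\Delta},\qquad \cos\theta_2=\frac{s^2}{t^2+\Delta},\qquad \Delta=\sqrt{s^4-s^2t^2+t^4}. \tag{17}$$

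The sum (2) equals $(2m/st)[s^2(1+y)+t^2(1+x)]$. The bracket is $s^2+t^2+\Delta$, and $(m/st)^2=3/(s^2+t^2+2\Delta)$. Therefore

$$S_3=\frac{2\sqrt3\,(s^2+t^2+\Delta)}{\sqrt{s^2+t^2+2\Delta}} . \tag{18}$$

## 5. Arbitrary states and measurement directions

Formula (16) holds beyond the fixed planes. For any two-qubit state we may choose axes on the two sides so that the correlation matrix is $T=\operatorname{diag}(s,t,t')$, with $s\ge t\ge t'\ge0$. Let $\vec u_i=(x_i,y_i,z_i)$ be the unit measurement vectors, continued by $\vec u_{i+2n}=-\vec u_i$. The chain has the value

$$S=s\,q(x)+t\,q(y)+t'q(z),\qquad q(w)=\sum_{i=0}^{2n-1}w_iw_{i+1}.$$

The sign of each coordinate of each vector can be changed freely. If $w$ has no zero, an odd number of terms in $q(w)$ is negative. The signs can always be chosen so that only one prescribed term may be negative. The best choice thus gives

$$q(w)=\sum_i|w_iw_{i+1}|-2\min_i|w_iw_{i+1}|\ \ge0 . \tag{19}$$

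Hence the maximum of $S$ does not decrease if we raise $t'$ to $t$. It suffices to bound $S$ for $t'=t$ and, by continuity, for $s>t>0$.

Consider a maximizing configuration. It obeys (19) in each coordinate, and also the Lagrange conditions

$$T(\vec u_{i-1}+\vec u_{i+1})=\mu_i\vec u_i . \tag{20}$$

We claim that a coordinate sequence $w$ that is not identically zero has at most one zero per period. At a zero $w_k=0$, Eq. (20) gives $w_{k+1}=-w_{k-1}$. These entries are nonzero, since two consecutive zeros would force $w\equiv0$.

If there were a second zero in the period, we could reverse the signs between the two zeros without changing $S$. The new maximizer would violate (20) at $k$. This proves the claim.

By (19), such a sequence has either no zero and exactly one negative term, or one zero and no negative term. In both cases $2n-1$ consecutive entries share a strict sign. If there is a zero, these are the entries that follow it.

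If $x\equiv0$, then $S\le s\,q(y)+t\,q(z)\le S_n(s,t)$. Otherwise we shift the index and choose the overall sign so that $x_1,\dots,x_{2n-1}>0$. We then rotate about the first axis so that $y_0=0$.

Suppose $y\not\equiv0$, so that we may take $y_1,\dots,y_{2n-1}>0$. Put

$$G=\sum_{i=0}^{2n-1}x_i(y_{i-1}+y_{i+1})=\sum_{i=0}^{2n-1}y_i(x_{i-1}+x_{i+1}).$$

By (20), $tG=\sum_i\mu_ix_iy_i=sG$, so $G=0$. But in the first sum the term $i=0$ vanishes by (20), and all other terms are positive.

This contradiction shows that $y\equiv0$. The configuration lies in a plane with singular values $s,t$, and again $S\le S_n(s,t)$. The value $S_n(s,t)$ is reached in the plane of the first two axes.

**Result 3.** *For every two-qubit state, the maximum of the $n$-setting chained expression over all spin directions is $S_n(s,t)$, where $s\ge t$ are the two largest singular values of the correlation matrix.*

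The case $n=2$ is the Horodecki formula [3]. For $t=0$ the value is $(2n-2)s$, by (19).

## 6. The Berry phase and the local content

We return to the fixed planes and keep $\gamma$ fixed, with $\cos2\gamma\neq0$. The quantities $m_n$, $c$, $W$, $h$ and $N$ are homogeneous of degree one in $(s,t)$. Let $c_n$ and $W_n$ be the values of $c(m_n)$ and $W(m_n)$ at $v=1$. We include $n=1$ by setting $m_1=0$, so that $c_1=W_1$.

By (13), $c$ decreases strictly with $m$, and it tends to $s$ as $m\to t$. The visibilities

$$v_n=1/c_n$$

therefore increase strictly to $1$. For $v\le v_1$ the model with $m=0$ shows that $p_L=1$.

For $v_1\le v<1$ there is a unique $m_*$ with $c(m_*)=1$. Writing $W_*=W(m_*)$, Eqs. (4) and (10) give $p_L\ge W_*$. On the other side, (3) and (16) give

$$p_L\le U_n:=n(1-vc_n)+vW_n . \tag{21}$$

This also holds for $n=1$, where $U_1=1$.

Let $v_{n-1}\le v\le v_n$. Then $m_{n-1}\le m_*\le m_n$, and $n_*=1/(2\nu(m_*))$ lies in $[n-1,n]$. Regard $W$ as a function of $\epsilon=1-c$. By (14) its slope is $-1/(2\nu)$, so it is concave, and it lies below its tangent $W_*-n_*\epsilon$ at $\epsilon=0$. Evaluating this at $m_n$ and at $m_{n-1}$ gives

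$$U_n-W_*\le(n-n_*)(1-vc_n),\qquad U_{n-1}-W_*\le(n_*-n+1)(vc_{n-1}-1).$$

The first bound is at most $1-v$. The smaller of the two is at most their geometric mean, which is at most $v(c_{n-1}-c_n)/4$. At $v=v_n$ the first bound vanishes, so the local content is determined exactly there.

We can extend this equality to an interval by adding a second local model. Its use of a higher harmonic is borrowed from Krivine [19].

Take $m=m_n$ and put $x=\xi(\alpha)-\xi(\beta)$. Let $\Lambda$ be the $2\pi$-periodic function equal to $1-2|x|/\pi$ on $[-\pi,\pi]$. For each positive integer $l$, the function $\Lambda(lx)$ is a local correlation. It is the average of $\operatorname{sgn}\sin(l\xi(\alpha)-\zeta)\,\operatorname{sgn}\sin(l\xi(\beta)-\zeta)$ over a uniform angle $\zeta$. Hence

$$D=\Big(1-\frac1{2n}\Big)\Lambda(x)-\frac1{2n}\Lambda\big((2n-1)x\big)$$

is a local correlation too. It changes sign under $\alpha\to\alpha+\pi$, and it equals $1-1/n$ for $|x|\le\pi/(2n-1)$.

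Let $N_n$ and $h_n$ be the remainder and its bound at $v=1$. Define $\epsilon_n$ as the largest $\epsilon$ for which

$$n\epsilon\Big(1-\frac1n-D\Big)\le h_n-N_n\qquad\text{for all }\alpha,\beta . \tag{22}$$

This number is positive. For $|x|\le\pi/(2n-1)$ the left side vanishes. On the compact set $\pi/(2n-1)\le|x|\le\pi$ the right side has a positive minimum, because by Result 1 and (14) it vanishes only for $|x|\le\pi/2n$.

Suppose now that $\epsilon=1-vc_n$ lies in $[0,v\epsilon_n]$, and write

$$E=\big(vW_nL+n\epsilon D\big)+N',\qquad N'=vN_n-n\epsilon D .$$

The bracket is a local correlation multiplied by the weight $w=vW_n+n\epsilon=U_n$. By (22),

$$N'\le vh_n-(n-1)\epsilon=1-w .$$

Since $N'$ changes sign under $\alpha\to\alpha+\pi$, we have $|N'|\le1-w$. Then (4) gives $p_L\ge U_n$, which matches (21).

**Result 4.** *For every $\gamma$ with $\cos2\gamma\ne0$ and every $n\ge2$,*

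$$p_L=n-\tfrac12S_n\qquad\text{for}\qquad \frac1{c_n+\epsilon_n}\le v\le\frac1{c_n}. \tag{23}$$

*On this interval no Bell test in the fixed planes certifies a larger nonlocal fraction than the $n$-setting chain. For all $v_{n-1}\le v\le v_n$,*

$$W_*\le p_L\le W_*+\min\Big\{1-v,\ \frac v4(c_{n-1}-c_n)\Big\}. \tag{24}$$

At $v=1$ we recover $p_L=|\sin2\gamma|$, the eccentricity of the billiard table. The upper bound is $U_n\le W_n\to|\sin2\gamma|$, and the lower bound follows from (10) in the limit $m\to t$. This noiseless value can already be deduced from Ref. [13], whose Hardy ladder is the limit of our optimal angles. Result 4 goes beyond it by treating $v<1$.

## 7. Proposed neutron experiment

In the interferometer of Ref. [5] the two qubits are the path and the spin of one neutron, prepared in

$$\tfrac1{\sqrt2}\big(|{\rm I}\rangle|\Uparrow\rangle-e^{i\gamma_B}|{\rm II}\rangle|\Downarrow\rangle\big).$$

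"Local" is then to be read as "noncontextual". The path angle $\chi$ and the polar spin angle $\delta$ take the places of $\alpha$ and $\beta$. Up to the sense in which $\delta$ is counted, the correlation is (1) with $s=v$ and $t=v|\cos\gamma_B|$. If the interference contrast is lower than the spin-path correlation, $s$ and $t$ can be measured separately, and the formulas in terms of $s,t$ apply unchanged.

As an example take $\gamma_B=\pi/4$. Eq. (17) gives the settings

$$\chi=0^\circ,\ 42.9^\circ,\ 137.1^\circ,\qquad \delta=15.5^\circ,\ 90^\circ,\ 164.5^\circ .$$

Eq. (18) predicts $S_3=4.559\,v$ against the noncontextual bound $4$, while CHSH gives $S_2=2.449\,v$ against $2$.

At $v=1$ the two tests certify contextual fractions of $0.225$ (CHSH) and $0.280$ (three settings). The exact fraction is $0.293$. The three-setting test is the stronger one for $v>0.948$.

The two caustics have moduli $k=\sin60^\circ$ and $k=\sin75^\circ$. Tabulated elliptic integrals then give $v_2=0.904$ and $v_3=0.978$. At and just below these visibilities, the two-setting and the three-setting test respectively are optimal among all tests in these planes. In between, the better of the two misses the true fraction by at most $0.021$.

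## 8. Summary and conclusion

We have studied how a Berry phase limits Bell tests with any number of settings in fixed measurement planes. Each caustic of an elliptic billiard gives a decomposition of the quantum correlations and, with it, a bound on all two-outcome Bell inequalities. The periodic orbits give the settings at which the chained inequalities attain these bounds. The curve of Bertlmann, Durstberger, Hasegawa and Hiesmayr is the first member of this family, and it is optimal among all inequalities with $I_{NS}\le2I_L$.

The same formula gives the maximal chained value of every two-qubit state. It also yields the exact local content of the noisy Berry-phase correlations on infinitely many intervals of the visibility.

Two questions remain open. Between the intervals (23) we have only the bounds (24). We have also not decided whether an inequality with $I_{NS}>2I_L$ can lower the critical visibility below $1/\sqrt{1+\cos^22\gamma}$. For $\gamma=0$ this is excluded by Krivine's theorem [19].
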